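# Lévy Path Integrals with Unbounded Potentials: Convergence and Critical Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real-time Lévy path integral of index $1<\alpha<2$ is proved to converge to the propagator, locally uniformly in the time and the end points, for regular potentials growing more slowly than $|x|^{\alpha/(\alpha-1)}$. For regular radial confining potentials this condition is also necessary. For $\alpha\le1$ no growth condition is needed away from the singularities of the free kernel.

*PACS* number(s): 03.65.Db, 03.65.Sq, 05.40.Fb

A path integral defines the amplitude for going from one point to another as a limit of finite-dimensional integrals [1]. Laskin [2] replaced the Gaussian factors in these integrals by stable ones of index $\alpha$. He obtained the fractional Schrödinger equation, with Hamiltonian $D_\alpha|p|^\alpha+V(x)$. The limit was evaluated for $V=0$ and treated formally otherwise. The first application he proposed was the fractional oscillator, later studied semiclassically with $V=|x|^\beta$ [3].

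Trotter's formula [4] justifies the limit after integration against a wave function, but gives no value to the amplitude between two points. Convergence of the amplitudes themselves is known for $\alpha=2$. Fujiwara [5] proved it for short times and smooth potentials of at most quadratic growth, slicing along classical paths. Nicola and Trapasso [6] proved it for Trotter's slicing and bounded perturbations, in the Sjöstrand class, of quadratic Hamiltonians. Both use the quadratic kinetic energy. For $1<\alpha<2$ even the free kernel is unbounded at infinity.

More is known about the exact propagator. For $\alpha=2$, Yajima [7] showed that it is smooth for subquadratic potentials, and nowhere $C^1$ in $(t,x,y)$ for one-dimensional superquadratic ones. Non-smoothness was extended to radial potentials in [8]. For the fractional equation, Kanai, Muramatsu and Sugiyama [9] describe the wave front sets of solutions under a growth condition tied to the order. Critical scalings for anharmonic Hamiltonians also appear in [10], and the line $1/\alpha+1/\beta=1$ occurs in the semiclassical spectrum of [3]. The idea that order and growth compete is due to these works.

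This paper proves that the Lévy path integral converges as a function of its end points, in every dimension, and determines the growth at which this stops. Above that growth the propagator fails to be a measure *at each fixed time*. The reason is specific to $\alpha<2$: fast wave packets do not spread. The proofs use exponential weights in the manner of Combes and Thomas [11], and Maslov's alternation between position and momentum representations [12].

**1.** Put $\hbar=D_\alpha=1$, $p=-i\nabla$, $T=|p|^\alpha$ and $H=T+V$ on $L^2(\mathbb R^d)$, with $V$ real. The $N$-th approximation to Feynman's integral ($\alpha=2$) and to Laskin's integral ($0<\alpha\le2$) is

$$K_N(t,x,y)=\int\prod_{j=1}^{N-1}dx_j\prod_{j=1}^N\frac{dp_j}{(2\pi)^d}\,\exp\Big\{i\sum_{j=1}^N\Big[p_j\cdot(x_j-x_{j-1})-\frac tN\big(|p_j|^\alpha+V(x_{j-1})\big)\Big]\Big\},\tag{1}$$

where $x_0=y$ and $x_N=x$. The sign of $V$ is the one that matches the Schrödinger equation of [2]. Eq. (1) denotes the distribution kernel of

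$$U_N(t)=\big(e^{-itT/N}e^{-itV/N}\big)^N .$$

The kernel of $U(t)=e^{-itH}$ is $K(t,x,y)$. If $H$ is essentially self-adjoint on $C_c^\infty$, Trotter's theorem gives $U_N(t)\to U(t)$ strongly, locally uniformly in $t$.

Throughout, $\|\cdot\|$ is the $L^2$ norm, $H^m$ is the Sobolev space, $\langle x\rangle=(1+|x|^2)^{1/2}$, and the Fourier transform is unitary. The function $\zeta$ is a smooth radial cutoff, equal to $1$ for $|x|\le1$ and supported in $|x|<2$. For $\alpha>1$ put $\alpha'=\alpha/(\alpha-1)$, so that $(\alpha-1)(\alpha'-1)=1$.

**Theorem 1.** *In both cases below, $H$ is essentially self-adjoint on $C_c^\infty$.*

*(a) Let $1<\alpha\le2$ and $V=V_0+W$. Suppose that $W\in H^m$, $m>d/2$, is real with compact support, and that $V_0$ is smooth with*

$$|\partial^\gamma V_0(x)|\le C_\gamma\langle x\rangle^{\alpha'-1},\qquad|\gamma|\ge1.\tag{2}$$

*Put $\kappa=\limsup_{|x|\to\infty}|\nabla V_0(x)|/|x|^{\alpha'-1}$ and $t_0=c\,\kappa^{-1/\alpha'}$, where $c>0$ depends only on $d$ and $\alpha$, and $t_0=\infty$ if $\kappa=0$. Then $K_N$ and $K$ are continuous on $(0,t_0)\times\mathbb R^{2d}$, and $K_N\to K$ locally uniformly there. If $W=0$, the same holds for all derivatives in $x$ and $y$.*

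*(b) Let $0<\alpha\le1$ and let $V$ be any smooth function. Then the same conclusions, derivatives included, hold on $\{t>0,\ x\ne y\}$ if $\alpha<1$, and on $\{t>0,\ |x-y|\ne t\}$ if $\alpha=1$.*

No sign condition is imposed on $V$. The sets removed in (b) are those where the free kernel is singular. In case (b) write $V_0=V$ and $W=0$.

*Self-adjointness.* This is a commutator argument of a familiar kind (compare [13]). Since $W$ is bounded, it may be dropped. Let $J_n$ be convolution with a compactly supported mollifier of width $1/\lambda_n$, followed by multiplication by $\zeta(x/n)$. Take $\lambda_n=n^{\alpha'-1}$ in case (a), and $\lambda_n=n+\sup_{|x|\le2n+1}|\nabla V_0|$ in case (b). Schur's test gives $\|[V_0,J_n]\|\le C$.

To bound $[T,J_n]$, write $\zeta(x/n)$ as a Fourier integral. In case (a),
$$|T(p+k)-T(p)|\le C(|k||p|^{\alpha-1}+|k|^\alpha),$$
so $\|[T,J_n]\|\le C(\lambda_n^{\alpha-1}/n+n^{-\alpha})\le C$. In case (b) the term $|k|^\alpha$ suffices, and the commutator is again bounded uniformly.

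If $w$ is in the domain of the adjoint, then $J_nw\in C_c^\infty$, $J_nw\to w$, and $HJ_nw$ is bounded in $L^2$. A closed graph is weakly closed, so $w$ is in the domain of the closure.

*Localization.* The operators $U$ and $U_N$ can be treated together. Fix $L_0>0$, and call a step function $a:[0,L]\to\{0,\frac12,1\}$ with $L\le L_0$ a *schedule*. Let $G$ be the evolution from $s=0$ to $s=L$ generated by

$$a(s)T+(1-a(s))V_0 .$$

Put $\tau_s=\int_0^sa$ and $\tau=\tau_L$. If $W=0$ and $L=2t$, then $a=\frac12$ gives $U(t)$, while alternating $0$ and $1$ on intervals of length $t/N$ gives $U_N(t)$. In both cases $\tau=t$. The transpose of $G$ is the evolution for the reversed schedule.

**Lemma.** *There are $C_0,c_0>0$, depending only on $d$ and $\alpha$, with the following property. Let $0<\delta\le\frac14$, and in case (a) let $\kappa L_0^{\alpha'}\le c_0\delta$. Let $\chi$ be smooth and supported in $|x-y|\le R$. Put $f_\xi=e^{i\xi\cdot x}\chi$, $\lambda=|\xi|$ and $v=\nabla T(\xi)$. Then $Gf_\xi$ is $O(\lambda^{-\infty})$ in $L^2$ outside the ball*

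$$|x-y-\tau v|\le C_0(R+\delta\tau|v|),\tag{3}$$

*and its Fourier transform is $O(\lambda^{-\infty})$ in $L^2$ outside $|p-\xi|\le\delta\lambda$. Both estimates are uniform in the schedule.*

*Proof.* First truncate $T$ and $V_0$. Let $T_{\rm aff}(p)=T(\xi)+v\cdot(p-\xi)$ and

$$T_1=T_{\rm aff}+\zeta\Big(\frac{p-\xi}{\delta\lambda}\Big)(T-T_{\rm aff}).$$

Taylor's formula gives $|\nabla T_1-v|\le C_1\delta|v|$ with $C_1=C_1(d,\alpha)$, and $\partial^\gamma T_1=O(\lambda^{\alpha-|\gamma|})$ for $|\gamma|\ge2$. Set $C_0=2\sqrt d\,(1+C_1)$ and

$$\varrho=2\big(1+|y|+L_0|v|+C_0(R+L_0|v|)\big),\qquad V_1=V_0(0)+\zeta(x/\varrho)\big(V_0-V_0(0)\big).$$

In case (a), $|v|^{\alpha'-1}$ is a constant multiple of $\lambda$. Hence $L_0\|\nabla V_1\|_\infty\le(C\kappa L_0^{\alpha'}+o(1))\lambda$ with $C=C(d,\alpha)$. In case (b), $\varrho$ is bounded. So for small $c_0$ and large $\lambda$, both cases give

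$$L_0\|\nabla V_1\|_\infty\le\frac{\delta\lambda}{4\sqrt d},\qquad\|\partial^\gamma V_1\|_\infty=O(\lambda)\quad(|\gamma|\ge1).$$

Next make these functions analytic. Fix a large integer $M$. Let $g$ be a real polynomial times a Gaussian, with integral $1$ and vanishing moments of orders $1,\dots,M-1$. Put $g_\epsilon=\epsilon^{-d}g(\cdot/\epsilon)$ and

$$T_2=T_1*g_{\sqrt\lambda},\qquad V_2=V_1*g_{1/\sqrt\lambda},\qquad\chi_2=\chi*g_{1/\sqrt\lambda}.$$

Then

$$\|T_2-T_1\|_\infty+\|V_2-V_1\|_\infty+\|\chi_2-\chi\|=O(\lambda^{2-M/2}).\tag{4}$$

For real $\theta$ with $|\theta|\le\sqrt\lambda$,

$$\nabla T_2(p+i\theta)=\int\nabla T_1(p-\sqrt\lambda z)\,g(z+i\theta/\sqrt\lambda)\,dz=\nabla T_1(p)+O(\lambda^{\alpha-3/2}).$$

Similarly $\nabla V_2(x+i\eta)=\nabla V_1(x)+O(\sqrt\lambda)$ for $|\eta|\le1/\sqrt\lambda$. For large $\lambda$ it follows that

$$|{\rm Im}\,T_2(p+i\theta)-\theta\cdot v|\le2C_1\delta|v||\theta|,\qquad L_0|{\rm Im}\,V_2(x+i\eta)|\le\frac{\delta\lambda|\eta|}{2\sqrt d}.\tag{5}$$

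Let $u(s)$ evolve under $aT_2+(1-a)V_2$ from $u(0)=e^{i\xi\cdot x}\chi_2$. The weight $e^{\theta\cdot x}$ commutes with $V_2$ and conjugates $e^{-i\epsilon T_2(p)}$ into $e^{-i\epsilon T_2(p+i\theta)}$. The weight $e^{\eta\cdot p}$ commutes with $T_2$ and conjugates $e^{-i\epsilon V_2(x)}$ into $e^{-i\epsilon V_2(x-i\eta)}$. Thus Eq. (5) bounds the weighted norm of each factor. On intervals where $a=\frac12$, the bounds pass to the limit by Trotter's formula and Fatou's lemma.

Take $\theta=\pm\sqrt\lambda\,e_j$ and $\eta=\pm e_j/\sqrt\lambda$. Young's inequality gives $\|e^{\theta\cdot(x-y)}u(0)\|\le Ce^{R\sqrt\lambda}$, and the Gaussian decay of $\hat g$ gives $\|e^{\eta\cdot(p-\xi)}u(0)\|\le C$. Therefore

$$\Big\|\exp\Big\{\sqrt\lambda\,\big(|x-y-\tau_sv|_\infty-R-2C_1\delta\tau_s|v|\big)\Big\}u(s)\Big\|\le C,\tag{6}$$

$$\Big\|\exp\Big\{\lambda^{-1/2}\Big(|p-\xi|_\infty-\frac{\delta\lambda}{2\sqrt d}\Big)\Big\}u(s)\Big\|\le C.\tag{7}$$

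So $u(L)$ has both localization properties.

It remains to compare $u$ with the true evolution. Let $\omega=\zeta(2x/\varrho)$. This function equals $1$ on all the balls (3), and $V_1=V_0$ on its support. Hence

$$\big(i\partial_s-aT-(1-a)V_0\big)\omega u=a\big[(T_2-T)u-(1-\omega)T_2u+T(1-\omega)u\big]+(1-a)\,\omega(V_2-V_1)u .$$

The first and last terms are $O(\lambda^{2-M/2})$ by Eqs. (4) and (7). By Eq. (7), $\|u\|_{H^4}=O(\lambda^4)$. Interpolation with Eq. (6) then gives $\|(1-\omega)u\|_{H^2}=O(\lambda^{-\infty})$, which bounds the third term.

In the second term, $T_{\rm aff}$ is a first-order differential operator and is bounded in the same way. The function $T_2-T_{\rm aff}$ is $O(\lambda^2)$ on the strip used above, so $(T_2-T_{\rm aff})u$ obeys Eq. (6) with an extra factor $\lambda^2$.

Duhamel's formula now gives $\|Gf_\xi-u(L)\|=O(\lambda^{2-M/2})$. Since $M$ is arbitrary, the lemma follows. ∎

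*Proof of Theorem 1(a).* Fix $\delta=\min(\frac14,\frac1{2C_0})$, define $t_0$ by $\kappa(2t_0)^{\alpha'}=c_0\delta$, and take $L_0<2t_0$. Let $\chi\in C_c^\infty$ be real and equal to $1$ on a large ball containing the support of $W$. Up to a constant factor, the momentum kernel of $\chi G\chi$ is the bounded function

$$\Gamma(\eta,\xi)=\langle f_\eta,Gf_\xi\rangle .$$

Put $\mu=\max(|\xi|,|\eta|)$ and apply the lemma, with $y=0$, to $G$ or its transpose. It gives $|\Gamma|\le C_M\langle\mu\rangle^{-M}$ for every $M$ in two regions.

The first region is $\mu\ge C\tau^{1-\alpha'}$, where the ball (3) misses the support of $\chi$. Taking a Hilbert–Schmidt norm gives

$$\|\chi G\chi\|_{H^{-m}\to H^m}\le C\tau^{-q},\qquad q=(2m+d)(\alpha'-1).\tag{8}$$

The second region is $\min(|\xi|,|\eta|)\le\mu/2$, where the momentum localization applies. So the blocks of $\chi G\chi$ between dyadic momentum shells that are neither equal nor adjacent decay rapidly. The other blocks are uniformly bounded on $L^2$. Hence, for all $\tau$,

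$$\|\chi G\chi\|_{H^{\pm m}\to H^{\pm m}}\le C.\tag{9}$$

Now expand $U_N(t)$, or $U(t)$, in the Dyson series for the perturbation $(1-a)W$. Multiply by $\chi$ on both sides and use $W=\chi W\chi$. The $n$-th term is an integral, over a simplex of volume $(2t)^n/n!$, of products

$$(\chi G_n\chi)\,W\,(\chi G_{n-1}\chi)\cdots W\,(\chi G_0\chi)$$

with coefficients of modulus at most $1$. At least one $G_j$ has $\tau\ge t/(n+1)$. Apply Eq. (8) to that factor and Eq. (9) to the others. Multiplication by $W$ is bounded on $H^{\pm m}$, because $H^m$ is an algebra. This gives

$$\|\chi U_N(t)\chi\|_{H^{-m}\to H^m}\le t^{-q}\sum_{n\ge0}\frac{C^{n+1}(n+1)^q}{n!}\le C't^{-q}\tag{10}$$

for $0<t\le L_0/2$, uniformly in $N$. The same bound holds for $U(t)$.

The map $x\mapsto\delta_x$ is continuous into $H^{-m}$. Where $\chi=1$ we therefore have $K_N=\langle\delta_x,\chi U_N(t)\chi\,\delta_y\rangle$. Replace the two delta functions by mollified ones. By Eq. (10) the resulting error is small, uniformly in $N$ and locally uniformly in $(t,x,y)$. The mollified expressions are continuous, and they converge locally uniformly by Trotter's theorem. This proves continuity and convergence. If $W=0$, then $m$ is arbitrary and the argument applies to derivatives of delta functions.

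*Proof of Theorem 1(b).* As $|\xi|\to\infty$, $|v|\to0$ if $\alpha<1$, while $|v|=1$ if $\alpha=1$. Near a point $(t,x,y)$ of the stated set, $|x-y\pm tv|$ is therefore bounded below for large $|\xi|$. Take $\delta$ small, and take cutoffs $\chi',\chi$ with small supports around $x$ and $y$. By the lemma, the momentum kernels of $\chi'U_N\chi$ and $\chi'U\chi$ decay rapidly, uniformly in $N$. These operators are thus uniformly bounded from $H^{-m}$ to $H^m$ for every $m$, and the proof ends as in (a). ∎

**2.** For Feynman's integral the dividing line is quadratic growth [7]. For the Lévy integral it is $|x|^{\alpha'}$, and the following theorem gives a necessary and sufficient condition.

**Theorem 2.** *Let $1<\alpha<2$, and let $V=V(|x|)$ belong to $H^m_{\rm loc}(\mathbb R^d)$ for some $m>d/2$. Suppose that for large $r$ the function $V(r)$ is smooth and positive, with*

$$rV'(r)\ge cV(r),\qquad|V^{(j)}(r)|\le C_jr^{-j}V(r)\quad(j\ge1),\tag{11}$$

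*where $c>0$. Then $H$ is essentially self-adjoint on $C_c^\infty$. Put $V_*=\limsup_{r\to\infty}V(r)/r^{\alpha'}$.*

*(i) If $V_*=0$, the kernels are continuous and $K_N\to K$ locally uniformly for all $t>0$.*

*(ii) If $0<V_*<\infty$, the same holds on some interval $0<t<t_0$. There is $\Theta_*\in(0,\infty)$ such that $K$ is not a bounded function near any point $(n\Theta_*,(-1)^ny,y)$, $n\ge1$.*

*(iii) Let $V_*=\infty$. Fix any $t>0$ and any open set $O\subset\mathbb R^{2d}$ containing a pair of linearly dependent vectors $x,y$. Then $K(t,\cdot,\cdot)$ is not a measure on $O$, and the total variation of $K_N(t,\cdot,\cdot)$ on $O$ tends to infinity.*

A distribution that is not a measure is counted as having infinite variation. For $d=1$, the setting of [2], every nonempty open set qualifies in (iii). By Baire's theorem there is then no open set on which the $K_N(t,\cdot,\cdot)$ are continuous and converge pointwise.

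*Proof.* Self-adjointness follows by Kato's argument [14]. For this step add a constant so that $V\ge1$, and let a real $w\in L^2$ solve $(T+V)w=0$. The formula
$$Tw(x)=c\,{\rm p.v.}\!\int\frac{w(x)-w(z)}{|x-z|^{d+\alpha}}\,dz$$
and mollification give $T|w|\le({\rm sgn}\,w)Tw$ in distributions. Hence $(T+1)|w|\le0$. Since $(T+1)^{-1}$ preserves positivity, $w=0$.

The convergence statements follow from Theorem 1(a), because $\kappa\le C_1V_*$. For the other statements we show that a fast wave packet returns to its initial shape after each half-period.

*The classical orbit.* Let $T_0(p)=\langle p\rangle^\alpha$. Let $V_0$ now be a smooth even function on the line, equal to $V(|x|)$ for large $|x|$. Consider the orbit of $T_0+V_0$ that starts at $x=0$ with large momentum $\lambda$. Denote its energy by $E\asymp\lambda^\alpha$, its initial speed by $v=T_0'(\lambda)$, its turning point by $X$, and its half-period by $\Theta$. By Eq. (11), each of $X$ and $\lambda$ is bounded by a power of the other.

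Two arcs cover the orbit from $x=0$ through the turning point.

On the first arc, $p>0$ and $V_0(x)\le3E/4$. Write the momentum as $P(x)$ and the time as $\sigma(x)$. All derivatives of $V_0$ are $O(E)$ there, so

$$P\asymp\lambda,\qquad P^{(j)}=O(\lambda),\qquad v\sigma'\asymp1,\qquad v\sigma^{(j)}=O(1)\quad(j\ge1).\tag{12}$$

On the second arc, $x>0$ and $T_0(p)\le3E/4$. Write the position as $Q(p)$ and the time as $\tilde\sigma(p)$, so that $\tilde\sigma'=-1/V_0'(Q)$. By Eq. (11), $Q/X$ and $XV_0'(Q)/E$ are comparable to $1$ and are uniformly smooth functions of $z=T_0(p)/E$. Moreover $z'=O(1/\lambda)$, and $z^{(j)}=O(1/E)$ for $j\ge2$. Thus

$$Q\asymp X,\qquad Q'=O(X/\lambda),\qquad Q^{(j)}=O(X/E)\quad(j\ge2),\qquad v|\tilde\sigma'|\asymp X/\lambda.\tag{13}$$

It follows that $\Theta$, which is continuous in $\lambda$, satisfies

$$\Theta\asymp X/v\asymp\big(X^{\alpha'}/V(X)\big)^{1/\alpha'}.\tag{14}$$

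From now on $\lambda\to\infty$ with $\Theta$ bounded. Then $1/v=o(\Theta)$. Since $\alpha<2$, also $X/\lambda\asymp\Theta\lambda^{\alpha-2}=o(\Theta)$.

*Wave packets on the line.* Fix $\phi\in C_c^\infty(\mathbb R)$ and put $\phi_b=\phi(\cdot-b)$. Define

$$u_s(x)=e^{-iEs+i\int_0^xP}A_s(x),\qquad A_s=|v\sigma'|^{1/2}\,\phi\big(v(\sigma-s)\big),$$

$$\hat w_s(p)=e^{-iEs-i\int_0^pQ}\tilde A_s(p),\qquad\tilde A_s=|v\tilde\sigma'|^{1/2}\,\phi\big(v(\tilde\sigma-s)\big).$$

Let $s_1$ be the first time at which $V_0=E/2$. We use $u_s$ for $0\le s\le s_1$ and $w_s$ for $s_1\le s\le\Theta/2$. The amplitudes are then supported inside the respective arcs.

All derivatives of both amplitudes are uniformly bounded. The support of $A_s$ has bounded length, and that of $\tilde A_s$ has length $O(\lambda/X)$. The bounds on $z$ give

$$\|\tilde A_s\|=\|\phi\|,\qquad\|\tilde A_s'\|=O(X/\lambda),\qquad\|\tilde A_s''\|=O(X^2/\lambda^2+1/E).\tag{15}$$

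We need a WKB formula with an explicit remainder. Let $F,A\in C_c^\infty$, let $\varphi$ be real, and put $m_j=\int|k|^j|\hat F(k)|\,dk$. Then

$$e^{-i\varphi}F(-i\partial)\,e^{i\varphi}A=F(\varphi')A-iF'(\varphi')A'-\tfrac i2F''(\varphi')\varphi''A+\mathcal R,\tag{16}$$

$$\|\mathcal R\|\le m_2\|A''\|+m_3\big(\|\varphi''\|_\infty\|A'\|+\|\varphi'''\|_\infty\|A\|\big)+m_4\|\varphi''\|_\infty^2\|A\|.$$

To see this, write $F(-i\partial)$ as a superposition of translations by $k$. Put $\psi=\varphi(x+k)-\varphi(x)-k\varphi'(x)$. The difference between $e^{i\psi}A(x+k)$ and $A+kA'+\frac i2k^2\varphi''A$ equals

$$e^{i\psi}\big[A(x+k)-A-kA'\big]+(e^{i\psi}-1)kA'+(e^{i\psi}-1-i\psi)A+i\big(\psi-\tfrac12k^2\varphi''\big)A,$$

and Taylor's formula bounds these four terms. A phase defined on an interval is extended by keeping $\varphi''$ constant beyond each end.

By Eqs. (12), (13) and integration by parts, $\hat u_s(p)=O((\lambda+|p|)^{-\infty})$ outside an interval $[c\lambda,C\lambda]$. Likewise $w_s$ and its derivatives are $O((X+|x|)^{-\infty})$ outside an interval $[cX,CX]$. We may therefore cut off $T_0$ smoothly to $p\asymp\lambda$ when it acts on $u_s$, and cut off $V_0$ to $x\asymp X$ when it acts on $w_s$. The resulting symbols have $m_j=O(E\lambda^{-j})$ and $m_j=O(EX^{-j})$, respectively.

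Apply Eq. (16) to $u_s$, and to $\hat w_s$ with $x=i\partial_p$. The explicit terms cancel, because $T_0+V_0=E$ on the orbit and each amplitude solves the transport equation
$$\partial_sA+\mathsf cA'+\tfrac12\mathsf c'A=0,$$
with $\mathsf c=1/\sigma'$ or $\mathsf c=1/\tilde\sigma'$. Eqs. (12), (13) and (15) then give

$$\|(i\partial_s-T_0-V_0)u_s\|=O(\lambda^{\alpha-2}),\qquad\|(i\partial_s-T_0-V_0)w_s\|=O(\lambda^{\alpha-2}+X^{-2}).$$

Now restore $T$ and $V$. The function $V-V_0$ is bounded and has compact support, which $u_s$ meets only for a time $O(1/v)$. The function $T-T_0$ is bounded and tends to zero at infinity. Except for a time $O(1/v)$, the support of $\hat w_s$ lies in $p\ge c\lambda/X$, and $\lambda/X\to\infty$. Hence

$$\int_0^{s_1}\|(i\partial_s-T-V)u_s\|\,ds+\int_{s_1}^{\Theta/2}\|(i\partial_s-T-V)w_s\|\,ds=o(\Theta).\tag{17}$$

The two packets match at $s=s_1$. Let $x_1\asymp X$ be the position at that time, and put $\Lambda=\lambda/X$. For $|x-x_1|\le cX$ we have $-P'\asymp\Lambda$ and $P^{(j)}=O(\lambda X^{-j})$. With $p=P(x_1)+\Lambda k$, the Fourier integral of $u_{s_1}$ is a uniformly nondegenerate oscillatory integral with large parameter $\Lambda$ and stationary point $x=Q(p)$.

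The stationary value of its phase has $p$-derivative $-Q$. Also $\sigma(Q)=\tilde\sigma$ and $\sigma'(Q)/|P'(Q)|=|\tilde\sigma'|$. The leading term of the stationary phase expansion is therefore $e^{i\vartheta_0}\hat w_{s_1}$, with $\vartheta_0$ real and depending only on $\lambda$. The remainder is $O(\Lambda^{-3/2}\langle k\rangle^{-2})$, by integration by parts when $|k|$ is large. Thus

$$\|u_{s_1}-e^{i\vartheta_0}w_{s_1}\|=O(X/\lambda)=o(\Theta).\tag{18}$$

*Transfer to $\mathbb R^d$.* Fix a real normalized spherical harmonic $Y$ of degree $\ell$. For $d=1$, the values $\ell=0,1$ label even and odd functions. Identify $r^{-(d-1)/2}f(r)Y(x/r)$ with $f\in L^2(0,\infty)$. Then $-\Delta$ becomes

$$\mathcal B=-\partial_r^2+(\nu^2-\tfrac14)r^{-2},\qquad\nu=\ell+\tfrac d2-1 .$$

This operator is diagonalized by the Hankel transform $\mathcal H$, the unitary involution with kernel $\sqrt{pr}\,J_\nu(pr)$.

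Let $\zeta_+$ denote multiplication by $1-\zeta$ followed by restriction to $r>0$. If $f\in H^2(\mathbb R)$ is supported in $[\rho,\infty)$ with $\rho\ge4$, then

$$\big\|(\mathcal B^{\alpha/2}\zeta_+-\zeta_+|p|^\alpha)f\big\|\le C\rho^{-\alpha/2}\|f\|.\tag{19}$$

Indeed, the vector on the left is a constant times

$$\int_0^\infty\mu^{\alpha/2}\big[\zeta_+(p^2+\mu)^{-1}-(\mathcal B+\mu)^{-1}\zeta_+\big]f\,d\mu .$$

For $\mu\le1/\rho$, bound the bracket by $2/\mu$. For $\mu\ge1/\rho$, write it as $(\mathcal B+\mu)^{-1}Z(p^2+\mu)^{-1}$, where
$$Z=(\nu^2-\tfrac14)r^{-2}\zeta_+-2\zeta_+'\partial_r-\zeta_+''.$$
The kernel of $(p^2+\mu)^{-1}$ is $e^{-\sqrt\mu|x-x'|}/(2\sqrt\mu)$. Splitting at $r=\rho/2$ gives

$$\|Z(p^2+\mu)^{-1}f\|\le\frac C\mu\Big(\rho^{-2}+(1+\sqrt\mu)e^{-\sqrt\mu\rho/2}\Big)\|f\|\le\frac{C}{\mu\rho^2}\|f\|.$$

Integration in $\mu$ proves Eq. (19).

Take $s_0=b_0/v$, with $b_0$ a large constant depending on $\phi$. For $s\ge s_0$, Eq. (19) applies to $u_s$ with $\rho\asymp vs$. It applies to $w_s$ with $\rho\asymp X$, after removal of a part that is $O(\lambda^{-\infty})$ in $H^2$. The time integral of these errors is $O(\Theta X^{-\alpha/2})$. Eqs. (17), (18) and Duhamel's formula now give, in the chosen sector,

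$$U(\Theta/2-s_0)\,u_{s_0}=e^{i\vartheta_0}\zeta_+w_{\Theta/2}+o(\Theta).\tag{20}$$

*Passage through the origin.* Define

$$h\phi=\mathcal H\Big[\zeta\big(4(p-\lambda)/\lambda\big)\,\hat\phi(p-\lambda)\Big],\qquad\varphi_\nu=\frac{\nu\pi}2+\frac\pi4 .$$

For fixed $b$ we have $bp^\alpha/v=bE/v+b(p-\lambda)+O(\langle p-\lambda\rangle^2/v)$ on the support of the cutoff. For $|s|\le|b|/v$, all derivatives of the $d$-dimensional Fourier transform of $e^{-isT}h\phi$ are bounded in $L^2$. Since $V$ grows polynomially, $\|Ve^{-isT}h\phi\|\le C$. Duhamel's formula gives

$$U(b/v)\,h\phi=e^{-iEb/v}h\phi_b+O(1/v).\tag{21}$$

If $\phi$ is supported in $(0,\infty)$, then also

$$h\phi=e^{-i\varphi_\nu}e^{i\lambda r}\phi+O(1/\lambda).\tag{22}$$

To check this, use the Bessel asymptotics

$$\sqrt z\,J_\nu(z)=(2\pi)^{-1/2}\sum_\pm e^{\pm i(z-\varphi_\nu)}\big(1+g_\pm(z)\big),\qquad g_\pm^{(j)}(z)=O(z^{-1-j}).$$

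Integration by parts gives $\mathcal H[e^{i\lambda r}\phi]=e^{i\varphi_\nu}\hat\phi(p-\lambda)+O(p^{-1}\langle p-\lambda\rangle^{-\infty})$ for $p\ge1$. For $p\le1$ the transform is $O(\lambda^{-\infty})$. This proves Eq. (22).

*The return.* On bounded sets, $P=\lambda+O(1/v)$ and $v\sigma'=1+O(1/E)$. Hence $u_{s_0}=e^{-iEs_0}e^{i\lambda r}\phi_{b_0}+O(1/v)$. Combining Eqs. (20)–(22), we obtain for every $\phi\in C_c^\infty(\mathbb R)$

$$U(\Theta/2)\,h\phi=e^{i(\vartheta_1-\varphi_\nu)}\tilde h\phi+o(\Theta),\qquad\tilde h\phi=e^{iE\Theta/2}\zeta_+w_{\Theta/2},\tag{23}$$

where $\vartheta_1=\vartheta_0-E\Theta/2$.

Put $\phi^\dagger(x)=\overline{\phi(-x)}$. Since $\mathcal H$ is real, $\overline{h\phi^\dagger}=h\phi$. Since $Q$ is even and $\tilde\sigma-\Theta/2$ is odd, also $\overline{\tilde h\phi^\dagger}=\tilde h\phi$. The complex conjugate of Eq. (23) for $\phi^\dagger$ therefore reads

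$$U(-\Theta/2)\,h\phi=e^{-i(\vartheta_1-\varphi_\nu)}\tilde h\phi+o(\Theta).$$

Eliminating $\tilde h\phi$ and using $2\varphi_\nu=\pi\ell+\pi(d-1)/2$ gives

$$U(\Theta)\,h\phi=(-1)^\ell e^{i\vartheta}h\phi+o(\Theta),\tag{24}$$

with $\vartheta$ independent of $\phi$ and $\ell$. By unitarity, $n$ iterations of Eq. (24) produce an error $o(n\Theta)$. This tends to zero over any bounded time, however many returns that time contains.

Write $f[\phi,Y]=r^{-(d-1)/2}\phi(r)Y(x/r)$. Suppose that $\phi$ and $\phi_b$ are supported in $(0,\infty)$ and that $n\Theta$ stays bounded. Then Eqs. (21), (22) and (24) yield

$$U(n\Theta+b/v)\,e^{i\lambda|x|}f[\phi,Y]=e^{i(n\vartheta-Eb/v)}e^{i\lambda|x|}f\big[\phi_b,Y((-1)^n\,\cdot)\big]+o(1).\tag{25}$$

The phase does not depend on $\ell$, so Eq. (25) extends by density to every $Y\in L^2(S^{d-1})$.

*Proof of (ii).* By Eq. (14), $\Theta_*=\liminf\Theta$ is positive and finite. Take $b=0$ and a sequence $\lambda\to\infty$ along which $\Theta\to\Theta_*$. Suppose $K$ were bounded near $(n\Theta_*,(-1)^ny,y)$. Pairing Eq. (25) with its right side would give $\|f\|^2\le C\|f\|_{L^1}^2$ for all smooth $f=f[\phi,Y]$ supported near $y$. This fails as the support of $\phi$ shrinks.

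*Proof of (iii).* Now $\liminf\Theta=0$. For fixed $t$ and $b$, the continuous function $(t-b/v)/\Theta$ of $\lambda$ is unbounded above, so it takes every large integer value $n$. Thus Eq. (25) holds at the given time $t$ along a sequence $\lambda\to\infty$, for any $b$ and either parity of $n$.

The set $O$ contains the closure of a set

$$\{\pm r\omega:r\in I_1,\ \omega\in\Omega\}\times\{r\omega:r\in I_2,\ \omega\in\Omega\}\tag{26}$$

for one choice of sign. Here $\Omega$ is a spherical cap, and $I_1,I_2$ are compact intervals of equal length in $(0,\infty)$. Fix a smooth normalized $Y$ supported in $\Omega$. Cut each $I_j$ into $M$ equal open pieces, which gives $M^2$ disjoint boxes in the set (26).

For a given box, take $0\le\phi\le1$ supported in its piece of $I_2$, with $\|\phi\|^2\ge|I_2|/(2M)$. Let $b$ translate this piece onto its piece of $I_1$, and choose the parity of $n$ to match the sign. Suppose $K(t,\cdot,\cdot)$ were a measure on $O$. Pairing Eq. (25) with its right side would give

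$$\frac{|I_2|}{2M}\le C\,|K(t,\cdot,\cdot)|({\rm box}),$$

with $C$ independent of $M$ and of the box. The set (26) would then have mass at least $cM$ for every $M$, which is impossible.

Finally, $K_N(t,\cdot,\cdot)\to K(t,\cdot,\cdot)$ as distributions. A subsequence with bounded variation on $O$ would make the limit a measure there. ∎

**3.** The Lévy path integral of [2] has been shown to define a continuous amplitude for a large class of unbounded potentials. For $1<\alpha<2$ and potentials as in Theorem 2, it converges locally uniformly to a continuous kernel for all times exactly when $V=o(|x|^{\alpha'})$. It does so for short times exactly when $V=O(|x|^{\alpha'})$.

The fractional oscillator $|p|^\alpha+|x|^\beta$ is covered for every $\beta>0$ and every $d$, since $|x|^\beta\in H^m_{\rm loc}$ for $m<\beta+d/2$. For $1<\alpha<2$ there are three regimes.

- If $1/\alpha+1/\beta>1$, the path integral converges at all times. This includes the harmonic potential, and the quartic potential when $\alpha<4/3$.
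- If $1/\alpha+1/\beta=1$, it converges for short times, and the propagator is singular at every multiple of
$$\Theta_*=\frac2\alpha\int_0^1\frac{dx}{(1-x^\beta)^{1/\beta}}=\frac{2\pi}{\alpha\beta\sin(\pi/\alpha)} .$$
This value is the limit of $\Theta$, obtained by rescaling the two arcs by $X$ and $\lambda$. At $\alpha=\beta=2$ the formula gives $\pi/2$, the first singular time of the Mehler kernel of $p^2+x^2$.
- If $1/\alpha+1/\beta<1$, it diverges at every time in the sense of Theorem 2(iii).

Two questions are left open here: the best value of $t_0$ at critical growth, and the behaviour above critical growth when $d\ge2$ and the end points are linearly independent.
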